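# A time-doubling method for the dielectric function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a real-space, real-time calculation of length $T$ determines the dielectric function of an infinite crystal with error and frequency resolution $\exp(-c\sqrt T)$. The damped Fourier transform now in use has resolution $1/T$. The method splits the computed polarization field into its long-time components and continues each by repeatedly doubling the time. It needs no information about the positions or types of the spectral singularities. The error bound includes local fields and exchange-correlation, and it allows band crossings and degenerate van Hove points. At broadening $\eta$, the propagation time falls from order $1/\eta$ to order $\log^2(1/\eta)$, and the number of $k$-points from order $\eta^{-3}$ to order $\log^6(1/\eta)$. The price is extended-precision arithmetic. Both metals and insulators are treated.

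## I. Introduction

Real-time propagation has been a standard route to the optical response of crystals since Bertsch, Iwata, Rubio and Yabana made the uniform vector potential $A(t)$ a dynamical variable [1,2]. One kicks the crystal, records the polarization field, and Fourier transforms the record with a damping $e^{-\eta t}$. The last step sets the cost. The record must last a time $T\gtrsim1/\eta$, and converging it takes $N\propto T$ points along each axis of the Brillouin zone. The work therefore grows as $\eta^{-4}$. Higher-order windows [3] converge rapidly where the spectrum is smooth, but not at edges and van Hove singularities.

Several methods try to shorten the record. Padé and compressed-sensing methods [4,5] are designed for discrete lines. Positive-definite and maximum-entropy extensions [6,7] admit continua. Closest to the present work are the power-law tail extrapolations of White and Affleck [8] and of Kim, Lee and Kim [9]. We know of no convergence rate for any of these methods that covers the response of a crystal. Batenkov [10] proved algebraic rates for recovering functions with jumps from Fourier data.

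In the frequency domain, deformation of the Brillouin zone [11] avoids broadening, but it excludes van Hove energies and can fail at band crossings [12]. Iterated adaptive integration [13] uses $O(\log^3(1/\eta))$ points per frequency for Wannier models without local fields. That count rests on a scaling argument and numerical tests.

Here we keep the dynamics of Ref. [1], replace its Fourier transform, and prove a polylogarithmic cost for the whole self-consistent spectrum. Let the unit cell have volume $\Omega$ and $M$ mesh points. The Kohn-Sham operator $H_k$ is then an $M\times M$ Hermitian matrix, analytic and periodic in $k$, as are its derivatives with respect to $A$. The ground-state density matrix $\rho_k$ is a step function or a Fermi-Dirac function of $H_k$. We take the ground state as given.

Put $B_0=\partial H_k/\partial A$, and let $B_a$, $1\le a\le M$, project on mesh point $a$. Write $\langle\cdot\rangle$ for the zone average of the trace. To first order in the kick, the equations of Ref. [1] are

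$$
i\,\partial_t\,\delta\rho_k=[H_k,\delta\rho_k]+\sum_{a=0}^M V_a\,[B_a,\rho_k],\qquad Y_a=\langle B_a\,\delta\rho\rangle, \tag{1}
$$

$$
V_0=A,\qquad V_a=\sum_{b\ge1}W_{ab}Y_b\quad(a\ge1),\qquad \frac{\Omega}{4\pi}\ddot A=-Y_0-DA. \tag{2}
$$

Here $W$ is the Hartree plus adiabatic exchange-correlation kernel, and $D=\langle\rho\,\partial_A^2H\rangle$. Initially $\delta\rho=0$, $A=A_0$ and $\dot A=0$. With $s(t)=\dot A(t)/A_0$, the dielectric function is given by

$$
F(z)\equiv\frac1{\epsilon(z)}-1=\int_0^\infty e^{izt}s(t)\,dt. \tag{3}
$$

Our only further assumption is that $s$ does not grow exponentially, which Eq. (3) needs in order to make sense for all $\operatorname{Im}z>0$. Throughout, $c$ and $C$ are positive constants that depend on the crystal and may change from line to line.

**Theorem.** *Let $0<\eta,\delta\le1/4$ and $L=\log(1/\eta\delta)$. From one run of length*

$$
T=C\,L\log(L/\eta) \tag{4}
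$$

*on an $N^3$ mesh with $N=O(T)$, the algorithm of Sec. III produces a function $\hat F$ with*

$$
|\hat F(z)-F(z)|\le\delta\qquad\text{for all } z \text{ with }\operatorname{Im}z\ge\eta .
$$

*The run takes $O(T^4)$ applications of Eq. (1) at a single $k$-point, with $O(T)$ digits. The post-processing takes a number of operations polynomial in $T$.*

*If $F$ is a convergent Laurent series in $(z-\lambda)^{1/q}$ at each real singular point $\lambda$, for a known integer $q$, then $T=CL$ suffices.*

Taking $\delta=\eta$ gives the rate $\exp(-c\sqrt T)$ in general and $\exp(-cT)$ in the second case.

## II. Linear Response, Long-Time Tails and Simple Models

Let $\mathcal L_k=[H_k,\cdot\,]$. The independent-particle response is

$$
\chi_{ab}(z)=\int\frac{d\mu_{ab}(\omega)}{z-\omega},\qquad \mu_{ab}(\omega)=\big\langle B_a\,\Theta(\omega-\mathcal L)[B_b,\rho]\big\rangle .
$$

Transforming Eqs. (1) and (2) gives

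$$
\epsilon=1-\frac{4\pi(D+\Pi)}{\Omega z^2},\qquad \Pi=\chi_{00}+\chi_{0\bullet}W(1-\chi_{\bullet\bullet}W)^{-1}\chi_{\bullet0}, \tag{5}
$$

where $\bullet$ runs over mesh points. Hence $F$ is analytic at infinity and is $O(z^{-2})$ there. Moreover $F=P/Q$, where $P$ and $Q\not\equiv0$ are polynomials in $z$ and the $\chi_{ab}$.

We use two published facts. First, the integral over $k$ of a bounded, globally subanalytic function of $(k,\omega)$ on the zone is a finite sum of products of subanalytic functions of $\omega$ and logarithms of positive ones [14]. Second, a globally subanalytic function of one variable has a convergent Puiseux expansion on each side of every point [15]. These functions are the ones definable from analytic functions on compact boxes by algebraic operations, inequalities and quantifiers. The integrand of $\mu_{ab}$ is of this kind, because spectral projectors are semialgebraic functions of the matrix and of $\omega$. This holds whether or not bands cross.

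The first lemma shows that $F$ can be continued many times around each real singularity. Its domain is a quadratic domain of the type used by Ilyashenko [16].

**Lemma 1.** *For real $\lambda$ and large enough $a\ge3$, the function $F(\lambda+e^{-w})$ continues analytically from $-\pi<\operatorname{Im}w<0$ to*

$$
\mathcal D=\{\operatorname{Re}w\ge a,\ |\operatorname{Im}w|\le6(\operatorname{Re}w)^2\}.
$$

*Either $F$ is analytic at $\lambda$, or on $\mathcal D$*

$$
F(\lambda+e^{-w})=p_0(e^{-w})+e^{-\alpha w}r(w)+O(e^{-\alpha'\operatorname{Re}w}). \tag{6}
$$

*Here $p_0$ is a polynomial, $\alpha<\alpha'$ are real, and $r\not\equiv0$ is a rational function, which is nonconstant if $\alpha\in\{0,1,2,\dots\}$.*

*Proof.* Let $\mathcal R$ be the ring of finite sums $\sum_j(\log x)^j\,b_j(x^{1/q})$, where the $b_j$ are meromorphic at $0$ and $q$ is any positive integer. By the two facts above, $\mu_{ab}(\lambda\pm x)$ belongs to $\mathcal R$ for small $x>0$.

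Integrate by parts. Up to a term analytic at $\lambda$, the function $\chi_{ab}(\lambda+x)$ is the derivative of

$$
I(x)=\int_0^{x_0}\frac{\mu_{ab}(\lambda+x')}{x-x'}\,dx'
$$

plus the corresponding integral to the left of $\lambda$.

The map $\Phi(x)\mapsto\Phi(x)-\Phi(xe^{2\pi i})$ takes $\mathcal R$ onto itself. Indeed, on $x^{j/q}$ times polynomials in $\log x$ it is invertible if $j/q$ is not an integer, and it is a finite difference otherwise. We can therefore choose $\Phi\in\mathcal R$ with the same jump across $x>0$ as $I$.

Then $I-\Phi$ is single valued near $0$. Indenting the path of integration near $x$ shows that it grows at most as a power of $1/|x|$, so it is meromorphic. Thus $I\in\mathcal R$. The left integral is treated by reflection. It follows that $\chi_{ab}$, $P$ and $Q$ belong to $\mathcal R$.

With $x=e^{-w}$, both $P$ and $Q$ are convergent series in $e^{-w/q}$ whose coefficients are polynomials in $w$ of bounded degree. On $\mathcal D$ we have $|w|\le7(\operatorname{Re}w)^2$. The leading term of $Q$ therefore dominates for large $a$, and $Q$ has no zeros there. Long division gives, for every $n$,

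$$
F=\sum_{j\le n}e^{-jw/q}r_j(w)+O\big(e^{-(n+1/2)\operatorname{Re}w/q}\big),
$$

with rational $r_j$ and finitely many negative $j$. If some nonzero term is not a constant times a nonnegative integer power of $e^{-w}$, the first such term gives Eq. (6).

Otherwise the formal quotient is invariant under $w\to w+2\pi i$. Then $P(w)Q(w+2\pi i)-P(w+2\pi i)Q(w)$ vanishes term by term, and hence identically. So $F$ is single valued and bounded near $\lambda$, and is analytic there. ∎

The real singular points of $F$ are thus isolated, and they form a finite set $S$. This set includes undamped collective modes as well as thresholds. The function $F$ continues to a strip below the real axis, cut vertically under $S$. On this strip and above it,

$$
|F(z)|\le C\,[1+\operatorname{dist}(z,S)^{-C}]\,(1+|z|)^{-2}. \tag{7}
$$

Inverting Eq. (3) along $\operatorname{Im}z=1/t$ gives $|s(t)|\le C(1+t)^C$.

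We now turn to the tail of $s$. Fix a time $t_0$ and a precision parameter $\Lambda\ge1$. Let the contour $\mathcal C$ run from $-i\Lambda$ to $-i$ with $\arg y=3\pi/2$, clockwise around the unit circle, and back to $-i\Lambda$ with $\arg y=-\pi/2$. For $\lambda\in S$ define

$$
f_\lambda(t)=\frac1{2\pi t}\int_{\mathcal C}e^{-iy}F(\lambda+y/t)\,dy .
$$

**Lemma 2.** *Let $t_0/\Lambda$ be large enough. For real $t\ge t_0/2$,*

$$
s(t)=\sum_{\lambda\in S}e^{-i\lambda t}f_\lambda(t)+O(t^Ce^{-\Lambda}). \tag{8}
$$

*Each $f_\lambda$ is analytic in $u=\log(t/t_0)$ on*

$$
\mathcal U=\{\operatorname{Re}u\ge-2,\ |\operatorname{Im}u|\le5(\operatorname{Re}u+2)^2\}.
$$

*There are a constant $\kappa\ne0$ and an integer $m$ such that, uniformly on $\mathcal U$ as $t_0,\Lambda\to\infty$,*

$$
f_\lambda(t)=\kappa\,t^{-1-\alpha}(\log t)^m\,[1+o(1)]. \tag{9}
$$

*Proof.* Put $\gamma=2\Lambda/t_0$. Move the inversion contour of Eq. (3) down to $\operatorname{Im}z=-\gamma$, leaving a loop of depth $\gamma$ around each cut. By Eq. (7), the horizontal part contributes $O(t^Ce^{-\Lambda})$. So do the parts of the loops deeper than $\Lambda/t$. What remains is the sum in Eq. (8).

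Write $\ell=\log t$. If $t_0/\Lambda\ge e^{a+2}$ and $u\in\mathcal U$, then $w=\ell-\log y$ lies in $\mathcal D$ for every $y\in\mathcal C$. This proves analyticity.

Now insert Eq. (6). The polynomial contributes nothing, since $\mathcal C$ is closed in the $y$ plane. The remainder contributes $O(|t|^{-1-\alpha'})$. The main term is

$$
\frac{t^{-1-\alpha}}{2\pi}\int_{\mathcal C}e^{-iy}y^\alpha\,r(\ell-\log y)\,dy .
$$

For $\Lambda=\infty$, Hankel's formula gives $J(\alpha)\equiv\int_{\mathcal C}e^{-iy}y^\alpha dy=2\pi i^\alpha/\Gamma(-\alpha)$. Enlarge $a$ so that $|r|$ and $|r'|$, unless identically zero, are comparable to powers of $|w|$ for $|w|\ge a$.

Suppose $\alpha\notin\{0,1,\dots\}$. The ratio $r(\ell-\log y)/r(\ell)$ tends to $1$ and is bounded by $C(1+|\log y|)^C$. By dominated convergence the integral is $r(\ell)[J(\alpha)+o(1)]$, and $J(\alpha)\ne0$.

Suppose instead that $\alpha\in\{0,1,\dots\}$. We may subtract $r(\ell)$ from the last factor of the integrand, again because $\mathcal C$ is closed. The ratio $[r(\ell-\log y)-r(\ell)]/r'(\ell)$ tends to $-\log y$ and obeys the same bound. The integral is therefore $-r'(\ell)[J'(\alpha)+o(1)]$. Here $J'(\alpha)\neq0$, because the zeros of $1/\Gamma$ are simple.

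In both cases the remainder is negligible, since $|\ell|\le7(\operatorname{Re}\ell)^2$. ∎

The tails show that **no time window can match the Theorem**. Replace Eq. (3) by $F_\phi(z)=\int_0^T\phi(t)s(t)e^{izt}dt$, with any integrable $\phi$ and $T\le1/\eta$. Then for each $\lambda\in S$ and small $\eta$,

$$
\sup_\omega|F-F_\phi|(\omega+i\eta)\ \ge\ c\,\eta^\alpha|\log\eta|^m. \tag{10}
$$

To prove this we may take $T=1/\eta$. Let $\beta\ge0$ be a smooth bump supported in $[1,2]$, and consider $\int s(t)e^{i\lambda t}\beta(t/T)\,dt$. Apply Lemma 2 with $t_0=T$ and $\Lambda=\log^2T$. The term $\lambda$ has modulus at least $cT^{-\alpha}(\log T)^m$. The other terms are smaller than every power of $1/T$, by repeated integration by parts and Cauchy's estimates for their amplitudes.

On the other hand, $\phi$ vanishes on the support of the bump, and the Fourier transform of $e^{\eta t}\beta(t/T)$ has bounded $L^1$ norm. Parseval's formula then bounds the integral by a constant times the left side of Eq. (10). So for $\delta=\eta^p$ with $p>\max(\alpha,0)$, every window needs $T>1/\eta$, while Eq. (4) gives $T=O(\log^2(1/\eta))$.

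Simple models suggest how to continue a component $g(t)=e^{-i\lambda t}f_\lambda(t)$. Form the combination

$$
\Psi(u)=\log g(4t)-3\log g(2t)+2\log g(t),\qquad t=t_0e^u. \tag{11}
$$

The frequency cancels, since $4-6+2=0$. The normalization and the branch of the logarithm cancel too.

For the plasmon of the electron gas, $g$ is a pure exponential and $\Psi=0$. For the leading tail $t^{-3/2}e^{-i\lambda t}$ of a parabolic edge, $\Psi=\frac32\log2$. In either case one value of $\Psi$ carries the signal to all later times.

Screening can produce less regular tails. A logarithmic divergence of $\chi$ can give a term $1/\log(z-\lambda)$ in $F$, with a tail $1/(t\log^2t)$ that no finite sum of powers reproduces. But Eq. (9) gives $\Psi=(1+\alpha)\log2+o(1)$ in every case. Thus **$\Psi$ is always analytic and bounded on $\mathcal U$**.

## III. Numerical details

The input is a record $\tilde s$ with $|\tilde s-s|\le e^{-\Lambda}$ on $[0,T]$. Sections IV and V show how to produce it. Put $t_0=T/6$ and $\gamma=2\Lambda/t_0$. Define the band-pass filter

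$$
s_{\nu,\Delta}(t)=\int_{-t_0/2}^{t_0/2}\frac{\sin\Delta\tau}{\pi\tau}\,e^{-8\Lambda\tau^2/t_0^2}\,e^{-i\nu\tau}\,\tilde s(t-\tau)\,d\tau,\qquad t_0\le t\le5t_0,
$$

and the map

$$
U(\zeta)=\xi+\sqrt\xi-2,\qquad \xi=1/(1-\zeta).
$$

This map is increasing from $[0,1)$ onto $[0,\infty)$. The algorithm has four steps.

1. **Locate.** Mark the frequencies $\nu\in\gamma\mathbb Z$, $|\nu|\le T$, for which $|s_{\nu,5\gamma}(t_0)|\ge e^{-\Lambda/2}$. Keep a maximal set of marked points more than $18\gamma$ apart.

2. **Isolate.** For each kept $\nu$, let $\tilde h(t)$ be a continuous logarithm of $s_{\nu,13\gamma}(t)$ on $[t_0,5t_0]$.

3. **Extrapolate.** Let $K=\lfloor\Lambda/30\rfloor$ and $n=3K$. Evaluate $\tilde h(4t)-3\tilde h(2t)+2\tilde h(t)$ at $t=t_0e^{U(\zeta_j)}$, where $\zeta_j=j/(64n)$ and $j=0,\dots,n$. These times are below $1.03\,t_0$. Interpolate the values by a polynomial in $\zeta$, and drop the powers above $K$. Call the result $p(\zeta)$.

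4. **Double.** Set $\hat h=\tilde h$ on $[t_0,4t_0)$, and continue it by
$$
\hat h(4t)=3\hat h(2t)-2\hat h(t)+p\big(U^{-1}(\log(t/t_0))\big),\qquad t\ge t_0. \tag{12}
$$

Let $\hat s=\tilde s$ for $t<t_0$, and $\hat s=\sum_\nu e^{\hat h_\nu}$ for $t\ge t_0$. The output is $\hat F(z)=\int_0^{t_*}e^{izt}\hat s(t)\,dt$, with a cutoff $t_*$ chosen below.

Isolating singularities with a filter is an idea used in Ref. [10]. Cancelling an unknown frequency by ratios is familiar from series analysis. Step 3 combines the mapping technique of Costin and Dunne [17] with the truncated-series continuation analyzed by Trefethen [18].

**Proposition.** *There is a constant $C_0$ such that, if $T\ge C_0$ and $C_0\log T\le\Lambda\le T/C_0$, then*

$$
|\hat s(t)-s(t)|\le t^C\exp\!\Big(-\frac{\Lambda}{30\,[1+\log(t/t_0)]}\Big) \tag{13}
$$

*for all $t\ge t_0$ at which the right side is at most $1$.*

*Proof.* We first treat the filter. Acting on $e^{-izt}$, it multiplies by a function of $z-\nu$. If the $\tau$ integral is extended to the whole line, this multiplier is

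$$
\frac{\sigma}{\sqrt{2\pi}}\int_{-\Delta}^{\Delta}e^{-\sigma^2(z-\nu-\omega)^2/2}\,d\omega,\qquad \sigma^2=\frac{t_0^2}{16\Lambda}.
$$

Suppose that $|\operatorname{Im}z|\le\gamma$ and that $\operatorname{Re}z-\nu$ is at least $3\gamma$ from $\pm\Delta$. Since $\sigma^2\gamma^2=\Lambda/4$, the multiplier is then within $e^{\Lambda/8-9\Lambda/8}=e^{-\Lambda}$ of $1$ inside the band, and of $0$ outside it. Extending the integral costs $O(e^{-\Lambda})$, because for $b=2|\tau|/t_0\ge1$ we have $\gamma|\tau|-8\Lambda\tau^2/t_0^2=\Lambda(b-2b^2)\le-\Lambda b$.

Apply this to the loop integrals in the proof of Lemma 2, with circles of radius $1/t_0$. On each loop $|z-\lambda|\le\gamma$ and $|e^{-izt}|\le C$ for $t\le T$, and the integral of $|F|$ is at most $T^C$. Hence, up to $O(T^Ce^{-\Lambda})$, the filter passes $e^{-i\lambda t}f_\lambda$ if $|\lambda-\nu|\le\Delta-4\gamma$, and removes it if $|\lambda-\nu|\ge\Delta+4\gamma$.

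For large $C_0$, the points of $S$ lie in $(-T+1,T-1)$ and are more than $100\gamma$ apart. Equation (9) gives $|f_\lambda|\ge T^{-C}\ge2e^{-\Lambda/2}$ on $[t_0,5t_0]$. Step 1 therefore marks the grid point nearest each $\lambda$, and it marks nothing at distance $9\gamma$ or more from $S$. Exactly one $\nu$ is kept for each $\lambda$. Step 2 then gives

$$
|\tilde h-h|\le e^{-\Lambda/2}\quad\text{on }[t_0,5t_0],\qquad h(t)=-i\lambda t+\log f_\lambda(t), \tag{14}
$$

for a suitable branch of the logarithm.

Next we treat step 3. For $|\zeta|<1$ we have $\operatorname{Re}\xi>1/2$, so

$$
\operatorname{Re}U+\tfrac32\ge\sqrt{|\xi|/2},\qquad|\operatorname{Im}U|\le(1+\sqrt2)|\xi|.
$$

Thus $U$ maps the unit disk into $\mathcal U$. It follows that $\Psi(U(\zeta))=\sum_ja_j\zeta^j$ with $|a_j|\le C$.

The data of step 3 differ from the Taylor polynomial of degree $n$ by at most $6e^{-\Lambda/2}+C\,64^{-n}$. On the circle $|\zeta|=1/64$, the moduli of the Lagrange basis polynomials sum to at most

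$$
\sum_{j=0}^n\frac{(2n)^n}{j!\,(n-j)!}\le(4e)^n\le11^n .
$$

By Cauchy's estimate, each retained coefficient differs from $a_j$ by at most

$$
11^n\,64^K\big(6e^{-\Lambda/2}+C\,64^{-n}\big)=44^{3K}\big(6e^{-\Lambda/2}+C\,64^{-3K}\big)\le Ce^{-K}.
$$

For real $u=U(\zeta)\ge0$ we have $\xi\le1+u$. The omitted terms therefore sum to at most $C\xi\zeta^K\le C(1+u)e^{-K/(1+u)}$. Together these bounds give

$$
|p(\zeta)-\Psi(u)|\le e_*(u)\equiv C(K+1+u)\,e^{-K/(1+u)}, \tag{15}
$$

and $e_*$ is increasing.

Finally we treat step 4. Let $E=\hat h-h$ and $d(t)=E(2t)-E(t)$. Equations (11) and (12) give $d(2t)=2d(t)+p-\Psi$. Start from Eq. (14) at a time in $[t_0,2t_0)$, iterate, and sum the values of $d$. The result is

$$
|E(t)|\le\frac t{t_0}\Big[3e^{-\Lambda/2}+e_*(\log(t/t_0))\Big]. \tag{16}
$$

When $|E|\le1$ we have $|e^{\hat h}-e^h|\le2|E||f_\lambda|\le t^C|E|$. Summing over $S$ and using Eq. (8) proves Eq. (13). ∎

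**Proof of the error bound in the Theorem.** Choose

$$
t_*=C_1L/\eta,\qquad \Lambda=C_2L\log(L/\eta),\qquad T=C_0\Lambda .
$$

For large $C_1$, the part of Eq. (3) beyond $t_*$ is at most $C\eta^{-C}e^{-\eta t_*/2}\le\delta/2$. Also $\log t_*\le C\log(L/\eta)\le CL$. By Eq. (13), the error accumulated up to $t_*$ is at most $t_0e^{-\Lambda}+\exp(CL-cC_2L)$. For large $C_2$ this is below $\delta/2$, and the hypotheses of the Proposition hold.

Now suppose that $F$ is a Laurent series in $(z-\lambda)^{1/q}$ at each $\lambda\in S$. Such series form a field, so this holds with $q=2$ when $\chi$ has only the square-root branch points of ordinary three-dimensional van Hove singularities [19]. Integrating termwise over $\mathcal C$ shows that $t^{1+\alpha}f_\lambda(t)$ is a power series in $v=(t_0/t)^{1/q}$. For large $t_0/\Lambda$ it converges on $|v|\le120q$ and equals $\kappa[1+o(1)]$ there. So $\Psi$ is analytic and bounded on that disk.

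In step 3, interpolate instead in $v$, without truncation, at $n+1$ equally spaced points of $[1-1/(8q),1]$. Take $n=\lfloor\Lambda/(2\log120q)\rfloor$. The data differ from the Taylor polynomial by $O((120q)^{-n})$. On $[0,1]$ the moduli of the Lagrange polynomials sum to at most $(16eq)^n\le(44q)^n$. Equation (15) is thus replaced by $e_*=Ce^{-n}$ for all $u\ge0$. By Eq. (16), $\Lambda=C_2L$ now suffices. ∎

The Fourier integral does not require $t_*$ time steps. If $t_*\le T$ the record can be transformed directly. Otherwise put

$$
\hat\lambda=-\frac2{t_*}\operatorname{Im}\big[\hat h(t_*)-\hat h(t_*/2)\big].
$$

By Eqs. (9) and (16), $|\hat\lambda-\lambda|\le C/t_*$. On each interval $[t,2t]\subset[t_0,t_*]$, the function $e^{i\hat\lambda t'+h(t')}$ is then analytic and $O(t^C)$ in the disk $|t'-3t/2|\le t$. We may therefore replace $e^{i\hat\lambda t'+\hat h(t')}$ by its Chebyshev interpolant of degree $O(\Lambda)$. This enlarges the error by a factor $O(\log\Lambda)$, which $C_2$ absorbs. The resulting integrals are elementary, and there are $O(\log t_*)$ intervals. The filter integrals have entire integrands, and Gauss quadrature evaluates them with polynomially many nodes.

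The constants need not be known. Take $\Lambda=T/\log T$ and $N=\lceil T\log T\rceil$, and set $\eta=\exp(-T^\theta)$ and $t_*=\eta^{-2}$ with any fixed $0<\theta<1/2$. The same estimates give an error below $\eta$ for all large $T$.

The unbroadened function is recovered as well. At distance $d\le1$ from $S$, Eq. (7) and Cauchy's estimate give $|F(\omega+i\eta)-F(\omega)|\le C\eta\,d^{-C}$. If $F$ is Hölder continuous up to the real axis, the error is $O(e^{-c\sqrt T})$ uniformly in $\omega$, including at the singular points.

## IV. Metals

It remains to produce the record at the stated cost. For a metal at zero temperature, such as the lithium of Ref. [1], ordinary sampling converges too slowly because $\rho_k$ jumps at the Fermi surface. However, a run of finite length is sensitive to the ground state only within a finite distance.

Write $\rho_k=\sum_R\rho(R)e^{ik\cdot R}$, with $R$ in lattice coordinates. On the $N^3$ mesh, replace $\rho_k$ in Eq. (1) and in $D$ by

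$$
\rho_k^N=\sum_{|R|_\infty<N/2}\rho(R)\,e^{ik\cdot R}.
$$

Equation (1) is equivalent to $Y_a(t)=\sum_b\int_0^t\chi_{ab}(t-t')V_b(t')\,dt'$, with

$$
\chi_{ab}(t)=\langle G_{ab}(t)\,\rho\rangle,\qquad G_{ab}(t)=-i\big[e^{iH_kt}B_ae^{-iH_kt},B_b\big].
$$

The matrix $G_{ab}$ is analytic in a fixed strip around real $k$ and is bounded there by $Ce^{Ct}$. Its Fourier coefficients are therefore at most $Ce^{Ct-c|R|}$. The mesh average with $\rho^N$ differs from the exact average only through coefficients of $G_{ab}$ with $|R|_\infty\ge N/2$. Each occurs at most twice, multiplied by a bounded $\rho(R')$. The error in $\chi_{ab}(t)$ is thus at most $Ce^{Ct-cN}$, and the error in $D$ is at most $Ce^{-cN}$.

Together with Eq. (2), these relations form a linear Volterra system for $(A,\dot A,Y)$ with bounded kernels. For $N\ge CT$, Gronwall's inequality bounds the error in $s$ on $[0,T]$ by $Ce^{CT-cN}$. A mesh with $N=O(T)$ makes this less than $e^{-\Lambda}/2$.

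On the mesh, Eqs. (1) and (2) are a linear system with constant coefficients. Its generator is bounded uniformly in $N$ in the mean-square norm over $k$, by Parseval's formula for $\rho^N$. A Taylor polynomial of degree $O(T)$ therefore represents the evolution on $[0,T]$ to the required accuracy. This takes $O(TN^3)=O(T^4)$ applications of Eq. (1). Rounding errors grow at most as $e^{CT}$, so $O(T)$ digits suffice. This completes the proof of the Theorem.

At zero temperature the coefficients $\rho(R)$ are part of the ground-state input, and we do not estimate the cost of computing them. At positive temperature $\rho_k$ is analytic. The truncation then changes it by only $O(e^{-cN})$ and can be omitted.

## V. Insulators

In an insulator such as diamond, the gap makes $\rho_k$ analytic even at zero temperature. The ordinary mesh of Ref. [1] then suffices, and only occupied orbitals $\phi_j$, with energies $E_j$, are needed. Apart from the spin factor, Eq. (1) is solved by

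$$
\delta\rho=\sum_j\big(|\delta\phi_j\rangle\langle\phi_j|+\text{h.c.}\big),\qquad i\,\partial_t\,\delta\phi_j=(H_k-E_j)\,\delta\phi_j+\sum_aV_aB_a\phi_j .
$$

Neither empty states nor the matrix $\chi_{ab}$ are constructed. The number of stored orbitals is $O(T^3)$, which is $O(\log^6(1/\eta))$ for $\delta=\eta$. With only square-root singularities it is $O(\log^3(1/\eta))$.

The finite mesh has a discrete spectrum, and its own signal eventually shows recurrences. The algorithm stops reading the record before they appear. What it continues is the signal of the infinite crystal, whose singular set is finite.

The result converges to the dielectric function of the chosen real-space Hamiltonian. If that Hamiltonian breaks gauge invariance, the spurious plasmon noted in Ref. [1] belongs to its response and is reproduced. That artifact has separate remedies, namely gauge-covariant link phases or the corrections of Ref. [20].

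## VI. Conclusions

The resolution of a real-time calculation for a crystal is not limited by the inverse propagation time. The self-consistent response has finitely many long-time components, and each obeys a doubling relation whose coefficient is analytic in $\log t$. Extrapolating that coefficient replaces the factor $1/\eta$ in the propagation time and in the linear size of the $k$-mesh by a logarithm. No choice of window can do this, by Eq. (10). The method still obtains all frequencies from one run.

These results are asymptotic, and we report no numerical tests. The fast regime begins only when the record is long enough to separate the singular frequencies and to outlast the damped resonances. We have not estimated that time for any material. The required number of digits also grows with $T$, and Eq. (13) describes what remains at limited precision. Whether the rate $\exp(-c\sqrt T)$ can be improved for general band structures is open.
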